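\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\laur}[1]{#1(\!(1/t)\!)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\newcommand{\uExt}{\underline{\Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
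\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[The Weil-Barsotti formula for Anderson modules]
{The Weil-Barsotti formula and biduality for Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the extensions of an Anderson $A$-module $E$ by a non-zero
abelian Anderson $A$-module $F$ are parametrized by an Anderson module
if and only if $E$ is abelian and its weights are smaller than those of
$F$. The coefficient ring $A$ and the base field are arbitrary. When
$F$ has rank one, we determine exactly when biduality holds; on points
in perfect rings it always does. We also settle the predictions of
Papanikolas and Ramachandran on these extension groups. Those on
functoriality, uniformizability, and the de Rham map are true, while
the one on purity fails already for Drinfeld modules.
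\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{S:intro}

In this paper we determine the exact range of validity of the
Weil-Barsotti formula for Anderson modules, and of the biduality
theorem which accompanies it.

The extensions of an abelian variety by $\Gm$ are parametrized by the
dual abelian variety, and dualizing twice returns the original variety.
These are the theorems of Weil-Barsotti and Cartier-Nishi.
M.~A.~Papanikolas and N.~Ramachandran \cite[Thm.~1.1]{PR}, following
S.~S.~Woo \cite{Woo} in rank $2$, proved an analogue for a Drinfeld
$\FF_q[t]$-module $E$ of rank at least $2$ over a perfect field. The
Carlitz module $C$ takes the place of $\Gm$, a subgroup $E^\vee$ of
$\Ext^1(E,C)$ is the dual $t$-module of Y.~Taguchi \cite{Tag}, and
$(E^\vee)^\vee\cong E$. They asked what happens for general
$t$-modules, for targets other than $C$, and for coefficient rings
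other than $\FF_q[t]$.

\begin{notation}
Let $A$ be the ring of functions regular away from a closed point
$\infty$ on a smooth, projective, geometrically connected curve over
$\FF_q$, and let $\Omega:=\Omega^1_{A/\FF_q}$. Let $K$ be any field
with a homomorphism $\iota\colon A\to K$. Put
$A_K:=A\otimes_{\FF_q}K$ and $J:=\ker(A_K\to K)$. For $A=\FF_q[t]$ we
have $J=(t-\theta)$, where $\theta=\iota(t)$.

An \emph{Anderson module} of dimension $d$ is an $A$-module scheme $E$
over $K$, isomorphic to $\Ga^d$ as an $\FF_q$-module scheme, such that
a power of $J$ kills $\Lie(E)$. Its motive
$M(E):=\Hom_{\FF_q}(E,\Ga)$ is a left module over $A\otimes K\{\tau\}$,
where $\tau x=x^q\tau$. We call $E$ \emph{abelian of rank $r$} if
$M(E)$ is projective of finite rank $r$ over $A_K$. In that case
\[
  \Lie(E)\cong A_K/J^{e_1}\oplus\dots\oplus A_K/J^{e_r},\qquad e_k\ge0,
\]
and we call the $e_k$ the \emph{exponents} of $E$. For $A=\FF_q[t]$
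they are the sizes of the Jordan blocks of $t$ on $\Lie(E)$, padded
with zeros.

The \emph{weights} of an abelian $E$ are the slopes of $M(E)$ at
$\infty$ (see \S\ref{S:Ext}), and $E$ is \emph{pure} if it is abelian
with a single weight, which is then $d/r$. We write $E\prec F$ if $E$
and $F$ are abelian and every weight of $E$ is strictly smaller than
every weight of $F$.

For a $K$-algebra $S$, let $\Ext^1_S(E,F)$ be the group of extensions
of $E_S$ by $F_S$, and let $\Ext^1_{0,S}(E,F)$ be the subgroup of those
which split on tangent spaces. These define functors $\uExt^1(E,F)$
and $\uExt^1_0(E,F)$ from $K$-algebras to $A$-modules. As in the
classical formula, we say that such a functor \emph{is} an Anderson
module if it is represented by one. We call $S$ \emph{perfect} if
$x\mapsto x^q$ is bijective on $S$.
\end{notation}

Our main result is the following. For $A=\FF_q[t]$ one may take for $F$
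the tensor power $C^{\otimes n}$.

\begin{theorem} \label{T:WB}
Let $F$ be an abelian Anderson module of rank $1$ and dimension $n$.
For any Anderson module $E$, put $E^\vee:=\uExt^1_0(E,F)$.
\begin{enumerate}
\item[(a)] The functor $E^\vee$ is an Anderson module if and only if
$E$ is abelian and all of its weights are less than $n$.
\item[(b)] For $E$ as in \textup{(a)} and any $K$-algebra $S$, there is
a homomorphism of $A$-modules, natural in $E$ and $S$,
\[
  b_S\colon E(S)\to\Ext^1_{0,S}(E^\vee,F).
\]
It is bijective if and only if $S$ is perfect or $J^n\Lie(E)=0$.
\item[(c)] For $E$ as in \textup{(a)}, the following are equivalent:
$J^n\Lie(E)=0$; $E^\vee$ is abelian; $(E^\vee)^\vee$ is an Anderson
module; $(E^\vee)^\vee\cong E$. The functor $E\mapsto E^\vee$ is an
anti-equivalence of the category of such $E$ with itself.
\end{enumerate}
\end{theorem}

In particular, every abelian $t$-module satisfies biduality with
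respect to $C^{\otimes n}$ for all large $n$. A version over arbitrary
base rings is given in Theorem~\ref{T:fam}.

The closest earlier results concern $A=\FF_q[t]$ and $F=C$.
D.~E.~K\k{e}dzierski and P.~Kraso\'n proved biduality for strictly pure
$t$-modules of $\tau$-degree at least $2$ \cite{KK2}, and for certain
iterated extensions of Drinfeld modules (see \cite{KK3}), in both cases
assuming $J\Lie(E)=0$. An iterated extension of Drinfeld modules of
ranks $r_k$ is abelian with weights $1/r_k$. Thus Theorem~\ref{T:WB}
proves \cite[Conj.~3.1]{KK3} in every dimension, under the hypotheses
adopted there ($r_k\ge2$ and $J\Lie(E)=0$). An example with
$J\Lie(E)\neq0$ in which the formula fails appears in \cite[\S4]{KK2}.
By part (c), biduality of functors fails whenever $J\Lie(E)\ne0$. By
part (b), it nevertheless holds on points over a perfect field, which
is the setting of \cite{PR}.

Part (a) is a special case of a criterion for targets of any rank.

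\begin{theorem} \label{T:rep}
Let $E$ and $F$ be Anderson modules, with $F$ abelian and non-zero.
\begin{enumerate}
\item[(a)] If $\uExt^1(E,F)$ or $\uExt^1_0(E,F)$ is representable by a
scheme, then $E$ is abelian and $E\prec F$.
\item[(b)] Suppose $E\prec F$, with exponents $e_1,\dots,e_r$ and
$f_1,\dots,f_s$. Then both functors are Anderson modules, and there is
an exact sequence
\[
  0\to\uExt^1_0(E,F)\to\uExt^1(E,F)\to L\to0,
\]
where $L$ is the vector group $\Ext^1_{A_K}(\Lie(E),\Lie(F))$. The
three terms have dimensions $\sum_{k,l}\max(f_l-e_k,0)$, $r\dim F$, and
$\sum_{k,l}\min(e_k,f_l)$.
\item[(c)] In the situation of \textup{(b)}, $\uExt^1_0(E,F)$ is
abelian if and only if $e_k\le f_l$ for all $k$ and $l$. Its motive is
then $\Hom_{A_K}(M(E),M(F)\otimes_A\Omega)$, and its weights are the
differences of a weight of $F$ and a weight of $E$.
\end{enumerate}
\end{theorem}

For $A=\FF_q[t]$, the $t$-module structure in (b) has been constructed
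by reduction algorithms for Drinfeld modules and for strictly pure and
certain triangular $t$-modules \cite{KK1}, \cite{GKK}, and most
recently for ``flag-jump'' $t$-modules \cite{KKK}. The hypotheses in
those papers are sufficient conditions on a choice of coordinates.

In \cite[\S5]{PR} it is predicted that $\Ext^1_0(E,F)$ is pure,
uniformizable, and functorial in $K$ whenever $E\prec F$ are pure and
uniformizable. Theorem~\ref{T:rep}(b) gives functoriality.
Theorem~\ref{T:rep}(c) says exactly when purity holds, and it fails for
every pair of Drinfeld modules of ranks $r>s\ge2$. Our last theorem
treats uniformizability and the de Rham map of \cite[\S5]{PR}, whose
definition we recall in \S\ref{S:Per}. Let $\KK$ be the completed
algebraic closure of the completion at $\infty$ of the fraction field
of $A$.

\begin{theorem} \label{T:an}
Let $E$ and $F$ be abelian Anderson modules over $\KK$, and suppose
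that $E$ is uniformizable, with period lattice $\Lambda$.
\begin{enumerate}
\item[(a)] If $F$ is uniformizable and $E\prec F$, then $\uExt^1(E,F)$
and $\uExt^1_0(E,F)$ are uniformizable.
\item[(b)] The de Rham map
\[
  \DR\colon\Der_0(E,F)/\Der_{si}(E,F)\to\Hom_A(\Lambda,F(\KK))
\]
is always surjective. It is injective if and only if no weight of $E$
exceeds a weight of $F$.
\end{enumerate}
\end{theorem}

Injectivity was known for Drinfeld $\FF_q[t]$-modules of ranks $r>s$
\cite[Prop.~5.5]{PR}. The model for (b) is the theorem of
E.-U.~Gekeler \cite{Gek} on extensions by $\Ga$.

Our method builds on a related formula, which expresses the points of
$E$ as extensions of $M(E)$ by the unit motive. It is due to L.~Taelman
\cite{Tae2}, and was generalized by M.~Mornev \cite{Mor}, Q.~Gazda and
A.~Maurischat \cite{GM}, and Gazda \cite{Gaz2}. We take from these
works and from \cite{Gaz1} the description of extensions by a two-term
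complex and the idea of studying it at $\infty$. Over an algebraically
closed field, the abelian case of Theorem~\ref{T:rep}(c) is close to a
combination of that formula with Taelman's criterion \cite{Tae1} that an
effective motive with positive weights is finitely generated over
$K\{\tau\}$. The corresponding duality of $t$-motives is studied in
\cite{GL}. The main new points here are the necessity of the weight
condition, the treatment of non-abelian duals and of imperfect bases,
and the de Rham theorem.

The paper is arranged as follows. In \S\ref{S:Ext} we describe
extensions in terms of shtukas. We prove Theorem~\ref{T:rep} in
\S\ref{S:Rep} and Theorem~\ref{T:WB} in \S\ref{S:WB}. In \S\ref{S:Per}
we turn to the analytic theory and prove Theorem~\ref{T:an}.

\section{Extensions of Anderson modules and shtukas} \label{S:Ext}

Fix $t\in A$ such that the fraction field of $A$ is finite and
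separable over $\FF_q(t)$. Let $R$ be a commutative $A$-algebra, and
let $\theta\in R$ be the image of $t$. We define $A_R$ and $J$ as
before, and put $\cA_R:=A\otimes R\{\tau\}$. For an $A_R$-module $X$,
let $\tau^*X$ be its pullback by the $q$-th power map of $R$, and write
$x^{(1)}\in\tau^*X$ for the image of $x\in X$. An $\cA_R$-module is an
$A_R$-module $X$ with a linear map $\tau_X\colon\tau^*X\to X$.

By an Anderson module over $R$ we mean an $A$-module scheme $E$ which
is a direct factor of a power of $\Ga$ as an $\FF_q$-module scheme, and
such that a power of $J$ kills $\Lie(E)$. Then $M=M(E)$ is finitely
generated and projective over $R\{\tau\}$, and
$E(S)=\Hom_{R\{\tau\}}(M,S)$. The map $\tau_M$ is injective, and its
cokernel $\omega_E$ is the $R$-dual of $\Lie(E)$. We call $E$ abelian
if $M$ is finitely generated and projective over $A_R$. Over any field
$K$ the left ideals of $K\{\tau\}$ are principal, so $M$ is free over
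$K\{\tau\}$, and we recover the definitions of \S\ref{S:intro}.

Let $E$ and $F$ be Anderson modules, with actions $\Phi$ and $\Psi$ of
$A$ and motives $M$ and $N$. A \emph{biderivation} over an $R$-algebra
$S$ is an $\FF_q$-linear map $\delta\colon A\to\Hom_{\FF_q}(E_S,F_S)$
with $\delta(ab)=\Psi(a)\delta(b)+\delta(a)\Phi(b)$. It is \emph{inner}
if it has the form $\delta^{(U)}(a)=U\Phi(a)-\Psi(a)U$. Since $N$ is
projective over $R\{\tau\}$, extensions split as sequences of
$\FF_q$-module schemes. Hence, as in \cite[Lem.~2.1]{PR},
$\Ext^1_S(E,F)$ is the group of biderivations modulo inner ones. In
terms of Hochschild cohomology $H^k(A,-)=\Ext^k_{A\otimes A}(A,-)$,
\[
  \Ext^1_S(E,F)=H^1(A,F(M\otimes_RS)),\qquad
  F(X):=\Hom_{R\{\tau\}}(N,X).
\]
The subgroup $\Ext^1_{0,S}(E,F)$ is the kernel of the map
$\delta\mapsto d\delta$ to $\Ext^1_{A_S}(\Lie(E_S),\Lie(F_S))$. It
consists of the classes of biderivations with $d\delta=0$.

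By a \emph{shtuka} we mean a quadruple $\cP=(P,Q,i,j)$ of $A_R$-modules
$P$ and $Q$ and linear maps $i\colon P\to Q$ and
$j\colon\tau^*P\to Q$. For a left $R\{\tau\}$-module $S$, for instance
an $R$-algebra, define
\[
  \partial\colon P\otimes_RS\to Q\otimes_RS,\qquad
  p\otimes s\mapsto i(p)\otimes s-j(p^{(1)})\otimes\tau s,
\]
and let $G_{\cP}(S)$ be the $A$-module $\coker\partial$. (The use of
points with values in $R\{\tau\}$-modules follows \cite{CGL}.)

Suppose that $F$ is abelian. The shtuka of the pair $(E,F)$ is
\begin{equation} \label{E:sht}
\begin{gathered}
  P:=\Hom_{A_R}(N,M),\qquad Q:=\Hom_{A_R}(\tau^*N,M),\\
  i(p):=p\circ\tau_N,\qquad j(g):=\tau_M\circ g.
\end{gathered}
\end{equation}
We also put $Q_0:=i(P)+j(\tau^*P)$, $\cP_0:=(P,Q_0,i,j)$, and
$L:=Q/Q_0$. It is often convenient to view elements of $Q$ as
semilinear maps $N\to M$, so that $\partial p=p\tau-\tau p$.

\begin{lemma} \label{L:Ext}
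Suppose that $F$ is abelian, and let $S$ be an $R$-algebra.
\begin{enumerate}
\item[(a)] For every $\cA_S$-module $X$, the $A$-module $H^1(A,F(X))$
is naturally isomorphic to the cokernel of
\[
  p\mapsto p\tau-\tau p\colon\Hom_{A_R}(N,X)\to\Hom_{A_R}(\tau^*N,X).
\]
In particular, $\uExt^1(E,F)\cong G_{\cP}$.
\item[(b)] The $R$-module $L$ is finitely generated and isomorphic to
$\Ext^1_{A_R}(\Lie(E),\Lie(F))$. If it is projective, then
$\uExt^1_0(E,F)\cong G_{\cP_0}$, and the sequence
\[
  0\to\Ext^1_{0,S}(E,F)\to\Ext^1_S(E,F)\to L\otimes_RS\to0
\]
is exact, with an $\FF_q$-linear splitting that is natural in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both groups in (a) compute $\Ext^1_{\cA_S}(N\otimes_RS,X)$. An
extension splits over $S\{\tau\}$, and the off-diagonal part of the
action of $A$ is then a derivation with values in $F(X)$, unique up to
an inner one. It also splits over $A_S$, and the off-diagonal part of
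$\tau$ is then a semilinear map $N\to X$, unique up to some
$p\tau-\tau p$.

Now take $X=\omega_E\otimes_RS$, on which $\tau$ acts as zero. Then
$F(X)=\Hom_S(\Lie(E_S),\Lie(F_S))$, whose $H^1$ is
$\Ext^1_{A_S}(\Lie(E_S),\Lie(F_S))$. Since
$\Hom_{A_R}(\tau^*N,\omega_E)=Q/j(\tau^*P)$, the module $L$ is finitely
generated and the cokernel in (a) is $L\otimes_RS$. By naturality in
$X$, the map $\delta\mapsto d\delta$ is induced by $Q\to L$. An
$R$-linear section of this map gives the remaining assertions.
\end{proof}

We now recall slopes. Let $K$ be algebraically closed. An
\emph{isocrystal} is a finite-dimensional vector space $V$ over
$\laur{K}$ with a bijection $u$ which is semilinear for the $q$-th
power map on coefficients. By the Dieudonn\'e-Manin theorem
\cite[App.~B]{Lau}, there is a functorial decomposition
$V=\bigoplus_\mu V_\mu$, where $V_\mu$ has a $K[\![1/t]\!]$-lattice
$\cL$ with $u^b\cL=t^a\cL$, $b>0$, and $\mu=(a/b)\deg t$. Here
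$\deg t=\dim_{\FF_q}A/tA$. The \emph{slopes} are the $\mu$ with
$V_\mu\ne0$. As $k\to\infty$, the powers $u^k$ tend to zero exactly
when all slopes are negative. They remain bounded, or equivalently $u$
preserves a lattice, exactly when no slope is positive.

For a $K[t]$-module $X$, put $\widehat X:=X\otimes_{K[t]}\laur{K}$. The
weights of an abelian $E$ are the slopes of $(\widehat M,\tau)$. They
do not depend on $t$, and over a general field they are computed after
passing to an algebraic closure.

\begin{lemma} \label{L:slope}
Let $K$ be algebraically closed.
\begin{enumerate}
\item[(a)] Let $X$ be a $K[t]$-submodule spanning an isocrystal
$(V,u)$, and let $W\subseteq V$ be finite-dimensional over $K$. If
$X\subseteq\sum_{k\ge0}u^kW$, then all slopes are positive. If
$X\subseteq\sum_{k\ge0}u^{-k}W$, then all slopes are negative. In
particular, the weights of an abelian Anderson module are positive.
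\item[(b)] Let $M$ and $N$ be $\cA_K$-modules, finitely generated and
projective over $A_K$, with $\tau_M$ and $\tau_N$ injective, and let
$P=\Hom_{A_K}(N,M)$. The slopes of $p\mapsto\tau p\tau^{-1}$ on
$\widehat P$ are exactly the differences $\mu-\nu$ of a slope $\mu$ of
$\widehat M$ and a slope $\nu$ of $\widehat N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case of (a), the projection of $X$ to
$\bigoplus_{\mu\le0}V_\mu$ is bounded and stable under $t$, so it is
zero. The second case is symmetric.

For (b), the ring $\widehat{A_K}$ is a product of fields which
Frobenius permutes transitively. Every non-zero $\widehat M_\mu$ or
$\widehat N_\nu$ therefore has a non-zero component over each factor.
Thus the summand $\Hom_{\widehat{A_K}}(\widehat N_\nu,\widehat M_\mu)$
of $\widehat P$ is non-zero. It is a subisocrystal of
$\Hom_{\laur{K}}(\widehat N_\nu,\widehat M_\mu)$, whose only slope is
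$\mu-\nu$.
\end{proof}

\section{Representability of extension groups} \label{S:Rep}

In this section we prove Theorem~\ref{T:rep}. Call a shtuka over $R$
\emph{finite} if $P$ and $Q$ are finitely generated and projective over
$A_R$, and $i$ and $j$ are isomorphisms away from the zero locus of
$J$. Since $t-\theta\in J$ is a unit in $\laur{R}$, we can define
\[
  u(p):=i^{-1}j(p^{(1)})\quad\text{on }P\otimes_{R[t]}\laur{R},
\]
and then $\partial=i(1-u)$. Call a finite shtuka \emph{contracting} if
the slopes of $u$ are negative at every geometric point of
$\operatorname{Spec}R$. For a finitely generated projective
$A_R$-module $X$, put $X^D:=\Hom_{A_R}(X,\Omega\otimes R)$.

\begin{proposition} \label{P:key}
If $\cP$ is a contracting shtuka over $R$, then $G_{\cP}$ is an
Anderson module with tangent space $Q/i(P)$. Its motive is the cokernel
of the map of $\cA_R$-modules
\begin{equation} \label{E:pres}
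  \bigoplus_{k\ge0}\tau^{k*}Q^D\to\bigoplus_{k\ge0}\tau^{k*}P^D
\end{equation}
which sends $y\in Q^D$ to $i^D(y)-j^D(y)\in P^D\oplus\tau^*P^D$.
\end{proposition}

\begin{proof}
Write $P$ and $Q$ as direct summands of $R[t]^m$, with projectors
$\pi_P$ and $\pi_Q$, and measure degrees in $t$ in these coordinates.
We have $u\pi_P(x)=Ux^{(1)}$ for a matrix $U$ over
$R_0[t,(t-\theta)^{-1}]$, where $R_0\subseteq R$ is a finitely
generated $\FF_q$-algebra. The matrix of $u^k\pi_P$ is
$U_k:=UU^{(1)}\cdots U^{(k-1)}$.

We claim that $\deg U_k\to-\infty$. Each of the finitely many minimal
primes of $R_0$ lies under a prime of $R$, so the claim holds modulo
the nilradical of $R_0$. If the $q^l$-th power map kills this
nilradical, then $\deg U_k^{(l)}\to-\infty$. The claim now follows from
$U_{k+l}=U_lU_k^{(l)}$.

Let $S$ be a left $R\{\tau\}$-module. Put $P_S:=P\otimes_RS$ and
$\widehat P_S:=P\otimes_{R[t]}\laur{S}$, and likewise for $Q$. By the
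claim, $\partial\colon\widehat P_S\to\widehat Q_S$ is bijective, with
inverse $\sum_{k\ge0}u^ki^{-1}$. Let $\pi\colon\widehat P_S\to P_S$ be
the map which takes the polynomial part of each coordinate and then
applies $\pi_P$. It is the identity on $P_S$, and
$\deg(x-\pi x)\le\deg\pi_P$ for all $x$. Therefore
\[
  \varepsilon:=1-\partial\pi\partial^{-1}=\partial(1-\pi)\partial^{-1}
\]
is an idempotent of $Q_S$ with kernel $\partial P_S$, and its values
have degree at most a constant $c$ independent of $S$.

It follows that $G_{\cP}(S)$ is isomorphic to the image of the
idempotent $\varepsilon\pi_Q$ on the group $S^{m(c+1)}$ of polynomial
vectors of degree at most $c$. This idempotent is $\FF_q$-linear and
natural in $S$. By Yoneda's lemma,
$G_{\cP}\cong\Hom_{R\{\tau\}}(\cM,-)$ for a direct summand $\cM$ of
$R\{\tau\}^{m(c+1)}$. On $R$-algebras, $G_{\cP}$ is thus a direct
factor of $\Ga^{m(c+1)}$, with motive $\cM$. Evaluating on
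$R[\epsilon]/(\epsilon^2)$ shows that its tangent space is $Q/i(P)$,
which is killed by a power of $J$.

It remains to identify $\cM$. By the snake lemma,
\[
  G_{\cP}(S)\cong
  \ker\bigl(\partial\colon\widehat P_S/P_S\to\widehat Q_S/Q_S\bigr).
\]
The trace of differentials identifies $P^D$ with
$\Hom_{R[t]}(P,R[t]\,dt)$, and the residue at infinity then identifies
$\widehat P_S/P_S$ with
\[
  \Hom_R(P^D,S)=\Hom_{R\{\tau\}}\Bigl(\bigoplus_k\tau^{k*}P^D,S\Bigr).
\]
The same holds for $Q$. Since the residue commutes with $\tau$, the map
$\partial$ becomes composition with \eqref{E:pres}. A second
application of Yoneda's lemma finishes the proof.
\end{proof}

\begin{corollary} \label{C:fil}
Let $\cM_k\subseteq\cM=M(G_{\cP})$ be the image of
$\bigoplus_{l\le k}\tau^{l*}P^D$. Then $\cM_0=P^D$, and
\[
  \cM_k/\cM_{k-1}\cong\tau^{(k-1)*}\coker(j^D),\qquad k\ge1.
\]
Thus $G_{\cP}$ is abelian if and only if $j$ is bijective, in which
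case $\cM=P^D$ and $\tau_{\cM}=i^D(j^D)^{-1}$.
\end{corollary}

\begin{proof}
Each $\tau^{k*}j^D$ is injective, as it becomes bijective after
inverting $t-\theta^{q^k}$. So \eqref{E:pres} takes an element whose
top component has index $k$ to one whose top component has index $k+1$.
This gives the graded pieces. If $j$ is not bijective, they are all
non-zero, and $\cM$ is not finitely generated over $A_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rep}(a)]
We may assume that $K$ is algebraically closed. By the splitting in
Lemma~\ref{L:Ext}(b), we may also assume that $\uExt^1(E,F)=G_{\cP}$ is
represented by a scheme $G$. Choose an affine open neighborhood
$\operatorname{Spec}S_0$ of the origin in $G$. Its inclusion is a point
of $G_{\cP}(S_0)$, represented by an element of $W\otimes_KS_0$ for
some finite-dimensional subspace $W\subseteq Q$.

Let $x\in Q$, and let $S$ be the localization of $K[y]$ at $(y)$. The
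class of $x\otimes y$ is a morphism $\operatorname{Spec}S\to G$ which
takes the closed point to the origin. It therefore factors through
$\operatorname{Spec}S_0$, and so
\[
  x\otimes y\in W\otimes_KS+\partial(P\otimes_KS).
\]
Consider the map $K(y)\to\bigoplus_{k\ge0}Ky^{q^k}$ which takes the
polynomial part of a rational function and retains only the monomials
$y^{q^k}$. It is $K\{\tau\}$-linear. Applying it and comparing
coefficients, we find $w_k\in W$ and $p_k\in P$, zero for large $k$,
with
\[
  x=w_0+p_0\tau,\qquad \tau p_{k-1}=w_k+p_k\tau\quad(k\ge1).
\]
By induction,
$\tau^lx=\sum_{k=0}^l\tau^{l-k}w_k\tau^k+p_l\tau^{l+1}$ as maps
$N\to M$. Hence
\begin{equation} \label{E:tel}
  \tau^lx=\sum_{k=0}^l\tau^{l-k}w_k\tau^k\qquad\text{for all large }l.
\end{equation}

We first deduce that $E$ is abelian. Choose a finitely generated
$A_K$-submodule $M_0\subseteq M$ which generates $M$ over $K\{\tau\}$
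and contains $w(N)$ for all $w\in W$. Put
$M_l:=\sum_{k\le l}\tau^kM_0$. Since $\tau^*N$ is a non-zero projective
module over the domain $A_K$, the images $x(N)$ for $x\in Q$ generate
$M$ as a group. By \eqref{E:tel}, every $m\in M$ thus satisfies
$\tau^lm\in M_l$ for all large $l$. Applying this to finitely many
generators of $\tau M_0$ gives $M_{l+1}=M_l$ for some $l$. Then $M_l$
is stable under $\tau$, so $M=M_l$ is finitely generated over $A_K$.
Its torsion submodule is stable under $\tau$ and finite-dimensional
over $K$, and so it vanishes, because $M$ is free over $K\{\tau\}$. As
$A_K$ is a Dedekind domain, $E$ is abelian.

Now $u(p)=\tau p\tau^{-1}$ on $\widehat P$, and \eqref{E:tel} reads
$i^{-1}x=\sum_ku^{-k}(i^{-1}w_k)$. By Lemma~\ref{L:slope}(a), applied
to $X=i^{-1}Q$, all slopes of $u$ are negative. By
Lemma~\ref{L:slope}(b), $E\prec F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rep}(b) and (c)]
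The shtukas $\cP$ and $\cP_0$ are finite, and they are contracting by
Lemma~\ref{L:slope}(b). Lemma~\ref{L:Ext} and Proposition~\ref{P:key}
give the exact sequence of Anderson modules.

Localize at $J$, and let $\varpi$ be a uniformizer. In suitable bases,
$\tau_M$ and $\tau_N$ are diagonal, with entries $\varpi^{e_k}$ and
$\varpi^{f_l}$. Then $Q$ consists of all $r\times s$ matrices. The
submodule $i(P)$ consists of those whose $(k,l)$ entry is divisible by
$\varpi^{f_l}$, and $j(\tau^*P)$ of those whose $(k,l)$ entry is
divisible by $\varpi^{e_k}$. The dimensions of $Q_0/i(P)$, $Q/i(P)$,
and $Q/Q_0$ are therefore as stated.

Moreover, $j(\tau^*P)=Q_0$ if and only if $e_k\le f_l$ for all $k$ and
$l$. By Corollary~\ref{C:fil}, this is the condition for $G_{\cP_0}$ to
be abelian. Its motive is then $P^D=\Hom_{A_K}(M,N\otimes_A\Omega)$,
with $\tau$ acting by $h\mapsto\tau h\tau^{-1}$, and
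Lemma~\ref{L:slope}(b) gives the weights.
\end{proof}

\begin{example}
Let $A=\FF_q[t]$. For $m<n$, Theorem~\ref{T:rep} gives
$\uExt^1_0(C^{\otimes m},C^{\otimes n})\cong C^{\otimes(n-m)}$, as in
\cite[Thm.~1.2]{PR}.

A Drinfeld module has exponents $1,0,\dots,0$. So for Drinfeld modules
of ranks $r>s$, the $t$-module $\uExt^1_0(E,F)$ has dimension $r-1$,
and it is abelian only when $s=1$. For $s\ge2$ this disproves the
purity suggested in \cite[Rmk.~5.9]{PR}. For instance (cf.\
\cite{KK1}), if $\Phi(t)=\theta+\tau^3$ and $\Psi(t)=\theta+\tau^2$,
then $t$ acts on the classes with $\delta(t)=x_1\tau+x_2\tau^2$ by
\[
  \begin{pmatrix}\theta&(\theta-\theta^q)\tau^2\\
  \tau^4&\theta+\tau^6\end{pmatrix},
\]
and this $t$-module is not abelian.
\end{example}

\begin{remark}
Theorem~\ref{T:rep}(a) needs $F$ to be abelian. If $A=\FF_q[t]$ and
$\theta$ is transcendental, then $\uExt^1(\Ga,\Ga)\cong\Ga$, although
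$\Ga$ is not abelian. We do not give a criterion for non-abelian
targets.
\end{remark}

\section{Duality and biduality} \label{S:WB}

In this section we prove Theorem~\ref{T:WB}. The motive $N$ is now
invertible over $A_K$, and $\tau_N(\tau^*N)=J^nN$. The only weight of
$F$ is $n$, so part (a) is contained in Theorem~\ref{T:rep}. We assume
from now on that $E\prec F$.

\begin{proof}[Proof of Theorem~\ref{T:WB}(b)]
We will describe both sides by shtukas, one contained in the other.
Let
\[
  \cD:=(M^D,\ \tau^*M^D,\ \tau_M^D,\ \mathrm{id}).
\]
Its slopes are the negatives of the weights of $E$, so it is
contracting. By Corollary~\ref{C:fil}, $G_{\cD}$ has motive $M$, and so
$G_{\cD}\cong E$. (This is the formula of \cite{Tae2}, \cite{Gaz2}.)

Let $\cM=M(E^\vee)$, with the filtration of Corollary~\ref{C:fil} for
$\cP_0$. Then $\cM_0=M^D\otimes N$, and
$\cM_k=\cM_0+\tau_{\cM}(\tau^*\cM_{k-1})$ for $k\ge1$. The relations
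\eqref{E:pres} coming from $Q^D=M^D\otimes\tau^*N\subseteq Q_0^D$ say
that
\begin{equation} \label{E:rel}
  \phi\otimes\tau_N(\nu)=\tau_{\cM}\bigl(\tau_M^D(\phi)\otimes\nu\bigr),
  \qquad\phi\in M^D,\ \nu\in\tau^*N.
\end{equation}
In particular $J^n\cM_0\subseteq\tau_{\cM}(\tau^*\cM_0)$, and hence
\begin{equation} \label{E:drop}
  J^n\cM_k\subseteq\tau_{\cM}(\tau^*\cM_{k-1}),\qquad k\ge1.
\end{equation}

Let $(P',Q',i',j')$ be the shtuka \eqref{E:sht} of the pair
$(E^\vee,F)$. Then $P'$ is the union of the submodules
$P'_k:=\Hom_{A_K}(N,\cM_k)$, and $P'_0=M^D$. The map $j'$ is injective.
For $p\in P'_k$, the image of $i'(p)=p\circ\tau_N$ lies in $J^n\cM_k$.
By \eqref{E:drop} and \eqref{E:rel}, we can therefore write
$i'=j'\kappa$ for a linear map $\kappa\colon P'\to\tau^*P'$ with
\[
  \kappa|_{P'_0}=\tau_M^D,\qquad
  \kappa(P'_k)\subseteq\tau^*P'_{k-1}\quad(k\ge1).
\]
Thus $Q'_0=j'(\tau^*P')$, and by Lemma~\ref{L:Ext}(b) the functor
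$\uExt^1_0(E^\vee,F)$ is that of the shtuka
$(P',\tau^*P',\kappa,\mathrm{id})$. This shtuka contains $\cD$, and we
define $b_S$ to be the map induced by the inclusion. It is natural in
$E$ and $S$.

Put $Z:=P'/P'_0$, and let
$\partial_Z\colon Z\otimes_KS\to\tau^*Z\otimes_KS$ be the induced map.
The snake lemma gives an exact sequence
\[
  \ker\partial_Z\to E(S)\xrightarrow{b_S}\Ext^1_{0,S}(E^\vee,F)
  \to\coker\partial_Z\to0.
\]
By Corollary~\ref{C:fil} and Theorem~\ref{T:rep}(c), $Z=0$ if and only
if $J^n\Lie(E)=0$. In that case $b_S$ is always bijective. In general,
each graded piece $P'_k/P'_{k-1}$ of $Z$ has finite dimension $m$ over
$K$, and $\kappa$ induces zero on it. In a basis, the map which
$\partial_Z$ induces on this piece is
\begin{equation} \label{E:frob}
  (s_1,\dots,s_m)\mapsto(-s_1^q,\dots,-s_m^q)\colon S^m\to S^m.
\end{equation}
If $S$ is perfect, then these maps are bijective, and hence so are
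$\partial_Z$ and $b_S$.

Finally, suppose that $J^n\Lie(E)\ne0$ and that $S$ is not perfect. If
$S$ is reduced, then the maps \eqref{E:frob} are injective but not
surjective. By their injectivity, an element whose image under
$\partial_Z$ lies in the first step of the filtration must itself lie
in the first step. So $\partial_Z$ is not surjective, and neither is
$b_S$.

If $S$ is not reduced, then it contains $K[\epsilon]/(\epsilon^2)$, and
$E(S)$ contains $\Lie(E)$. On this subgroup, $b_S$ factors through an
$A_K$-linear map $\Lie(E)\to Q'_0/i'(P')$. The target is killed by
$J^n$, because $i'(P')=J^nQ'$. So $b_S$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WB}(c)]
The first two conditions are equivalent by Theorem~\ref{T:rep}(c). The
first implies the fourth by part (b), the fourth implies the third, and
the third implies the second by part (a) applied to $E^\vee$.

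When the conditions hold, the weights of $E^\vee$ are the numbers
$n-\mu<n$, for $\mu$ a weight of $E$. Also
$\Lie(E^\vee)\subseteq Q/J^nQ$ is killed by $J^n$. Thus
$E\mapsto E^\vee$ preserves the category in question, and by (b) its
square is isomorphic to the identity.
\end{proof}

\begin{remark}
Let $n=1$. Whenever $b_S$ is bijective, Lemma~\ref{L:Ext}(b) yields an
exact sequence
\[
  0\to E(S)\to\Ext^1_S(E^\vee,F)\to\Ga^{\dim E^\vee}(S)\to0,
\]
as in \cite[Thm.~1.1(b)]{PR} and \cite[Conj.~3.1]{KK3}. If $E$ is a
Drinfeld $A$-module of rank $r\ge2$, then every Drinfeld $A$-module $F$
of rank $1$ gives a duality. When $N\otimes_A\Omega\cong\bigwedge^rM$,
the dual has motive $\bigwedge^{r-1}M$. This answers the question in
\cite[Rmk.~5.6]{PR}.
\end{remark}

\begin{example}
Let $A=\FF_q[t]$ and $F=C$, and put
\[
  \Phi(t)=\begin{pmatrix}\theta+\tau^2&0\\1&\theta+\tau^2\end{pmatrix},
  \qquad
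  \Pi(t)=\begin{pmatrix}\theta+\tau^2&0&0\\-\tau&\theta&0\\
  0&\tau&\theta+\tau^2\end{pmatrix}.
\]
The $t$-module $E$ defined by $\Phi$ is pure of weight $1/2$, with
exponents $2,0,0,0$. The classes in $E^\vee$ have representatives
$\delta(t)=(x_2+x_3\tau,\ x_1\tau)$, and $t$ acts on $(x_1,x_2,x_3)$ by
$\Pi(t)$. So $E^\vee$ has $\Ga$ as a subquotient and is not abelian.

Even so, $E$ reappears in the double dual. Consider the
$(\Pi,C)$-biderivation with $\delta(t)=(y_2\tau,\ 0,\ y_1\tau)$.
Multiplying by $\theta+\tau$ and subtracting $\delta^{(U)}(t)$ for
$U=(y_2^q,y_1,y_1^q)$, we see that $t$ acts on $(y_1,y_2)$ by
$\Phi(t)$.
\end{example}

The same arguments apply in families. For Drinfeld $\FF_q[t]$-modules
of rank $2$, duality over a base is treated by S.~Hattori \cite{Hat}.

\begin{theorem} \label{T:fam}
Let $E$ and $F$ be abelian Anderson modules over a commutative
$A$-algebra $R$, in the sense of \S\ref{S:Ext}.
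\begin{enumerate}
\item[(a)] The functor $\uExt^1(E,F)$ is representable by a scheme if
and only if $E_x\prec F_x$ for all $x\in\operatorname{Spec}R$. It is
then an Anderson module over $R$.
\item[(b)] Suppose that this condition holds, that $N$ is invertible
with $\tau_N(\tau^*N)=J^nN$, and that $J^n\Lie(E)=0$. Then $E^\vee$ is
an abelian Anderson module with motive $M^D\otimes N$, and
$(E^\vee)^\vee\cong E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (a) follows by applying Theorem~\ref{T:rep}(a) to the
fibers, and sufficiency follows from Proposition~\ref{P:key}. In (b) we
have $Q_0=j(\tau^*P)$, so $L=\Hom_{A_R}(\tau^*N,\omega_E)$ is
projective over $R$. By Lemma~\ref{L:Ext}(b) and Corollary~\ref{C:fil},
$E^\vee$ is abelian with motive $M^D\otimes N$. Its tangent space is
killed by $J^n$, so Lemma~\ref{L:Ext}(b) also applies to $(E^\vee,F)$.
By \eqref{E:rel}, the shtuka it produces is $\cD$.
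\end{proof}

Over a general ring, the Anderson modules so obtained are direct
factors of powers of $\Ga$. We do not claim that they are Zariski
locally isomorphic to such powers.

\section{Periods and the de Rham map} \label{S:Per}

In this section we prove Theorem~\ref{T:an}. We work over $\KK$, so
$|\theta|>1$. For $\rho\ge1$, let $\|\cdot\|_\rho$ be the Gauss norm of
radius $\rho$ on power series in $t$. Let $\TT$ and $\TT_\theta$ be the
rings of series which converge on $|t|\le1$ and on $|t|\le|\theta|$. We
write $X_{\TT}$ and $X_\theta$ for the corresponding scalar extensions
of a $\KK[t]$-module $X$.

An Anderson module $E$ is uniformizable if its exponential
$\Exp_E\colon\Lie(E)\to E(\KK)$ is surjective, and its period lattice
is $\Lambda=\ker\Exp_E$. In coordinates, $\Exp_E$ is an isometry near
$0$. The operator $t^k$ on $\Lie(E)$ has norm $O(|\theta|^k)$,
uniformly for $k\in\ZZ$.

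We use the following theorem of Anderson \cite[Thm.~4 and \S3]{And};
see also \cite[\S4.3]{NP}. Let $E$ be abelian and uniformizable, let
$(m_a)$ be a $\KK[t]$-basis of $M$, and let $(\lambda_b)$ be an
$\FF_q[t]$-basis of $\Lambda$. Then the matrix
\begin{equation} \label{E:Y}
  Y:=\Bigl(\sum_{k\ge0}m_a\bigl(\Exp_E(t^{-k-1}\lambda_b)\bigr)\,t^k
  \Bigr)_{a,b}
\end{equation}
is square and invertible over $\TT$. It satisfies $Y^{(1)}=\Theta Y$,
where $\tau(m_a)_a=\Theta\,(m_a)_a$. In particular, $M_{\TT}$ has a
basis of $\tau$-invariant elements.

\begin{proof}[Proof of Theorem~\ref{T:an}(a)]
By Anderson's theorem for $E$ and $F$,
\[
  P_{\TT}=\Hom_A(N_{\TT}^\tau,M_{\TT}^\tau)\otimes_{\FF_q[t]}\TT,
\]
with $u$ acting only on $\TT$. The map $f\mapsto f-f^{(1)}$ is
surjective on $\TT$, and $t-\theta$ is a unit there. Hence
$\partial\colon P_{\TT}\to Q_{\TT}$ is surjective.

Fix $\KK[t]$-bases of $P$ and $Q$. Given $x\in Q$, write $x=\partial f$
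with $f\in P_{\TT}$, and write $f=f_{<k}+t^kg_k$, where $f_{<k}\in P$
has degree less than $k$. Then $x_k:=\partial g_k$ satisfies
\[
  t^kx_k=x-\partial f_{<k}.
\]
So $x_k$ lies in $Q$ and has bounded degree, and $x_k\to0$ because
$g_k\to0$. The map from a finite-dimensional subspace of $Q$ to
$G_{\cP}$ is a morphism of schemes, so the classes $[x_k]$ tend to $0$
in $G_{\cP}(\KK)$. For large $k$ they lie in the image of the
exponential, and hence so does $[x]=t^k[x_k]$. The same proof applies
to $\cP_0$, since $(Q_0)_{\TT}=Q_{\TT}$.
\end{proof}

We recall the de Rham map from \cite[\S5]{PR}. Let $\Der_0(E,F)$ be the
group of biderivations with $d\delta=0$, and let $\Der_{si}(E,F)$
consist of the $\delta^{(U)}$ with $dU=0$. With $M':=\tau M$, their
quotient is $H^1(A,F(M'))$. For $\delta\in\Der_0(E,F)$, the exponential
of the corresponding extension takes $(z,0)$ to
$(\Exp_E(z),F_\delta(z))$. Here $F_\delta$ is entire and
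$\FF_q$-linear, has no linear term, and satisfies
\begin{equation} \label{E:qp}
  F_\delta(az)-\Psi(a)F_\delta(z)=\delta(a)\Exp_E(z),\qquad a\in A.
\end{equation}
By definition, $\DR(\delta)$ is the restriction of $F_\delta$ to
$\Lambda$.

\begin{lemma} \label{L:DR}
There is an isomorphism
$\Hom_A(\Lambda,F(\KK))\cong H^1(A,F(M'_\theta))$ under which $\DR$
becomes the map induced by $M'\subseteq M'_\theta$.
\end{lemma}

\begin{proof}
Let $\cC$ be the $\cA_{\KK}$-module of $\FF_q$-linear maps
$g\colon\Lambda[1/t]\to\KK$ such that
$|\theta|^k|g(t^{-k}\lambda)|\to0$ as $k\to\infty$, for each
$\lambda\in\Lambda$. Restriction to $\Lambda$ gives an exact sequence
\begin{equation} \label{E:C}
  0\to\cC_0\to\cC\to\Hom_{\FF_q}(\Lambda,\KK)\to0.
\end{equation}
For surjectivity, extend a map by zero on the elements
$t^{-k}\lambda_b$ with $k\ge1$.

Sending $g$ to $\lambda\mapsto\sum_{k\ge0}g(t^{-k-1}\lambda)t^k$
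identifies $\cC_0$ with $\Hom_{\FF_q[t]}(\Lambda,\TT_\theta)$. The
$\cA_{\KK}$-linear map $m\mapsto m\circ\Exp_E$ from $M'$ to $\cC_0$
then has matrix $Y^{(1)}$ in the basis $(\tau m_a)$. Now $Y$ converges
on $|t|<|\theta|$ and is invertible over $\TT$, so $Y^{-1}$ converges
on a disc of radius greater than $1$. The identity
$Y^{-1}=(Y^{-1})^{(1)}\Theta$ then shows that $Y^{-1}$ is entire. Thus
$Y^{(1)}$ is invertible over $\TT_\theta$, and $M'_\theta\cong\cC_0$.

Next, $F(\cC)$ consists of the $\FF_q$-linear maps
$\Lambda[1/t]\to F(\KK)$ with the same decay condition. We claim that
the operator $g\mapsto g\circ t-\Psi(t)g$ is bijective on it. Since
$\Exp_F$ is an isometry near $0$, there is a constant $c$ such that
$\|\Psi(t^l)v\|\le c|\theta|^l\|v\|$ whenever $l\ge0$ and
$|\theta|^l\|v\|$ is sufficiently small. So for $h\in F(\cC)$, the
series
\[
  g(z)=\sum_{l\ge0}\Psi(t^l)\,h(t^{-l-1}z)
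\]
converges and defines a preimage of $h$ in $F(\cC)$. An element of the
kernel satisfies $g(z)=\Psi(t^l)g(t^{-l}z)\to0$. This proves the claim.

The operator in question is multiplication by
$\pm(t\otimes1-1\otimes t)$, which kills Hochschild cohomology. Hence
$H^k(A,F(\cC))=0$ for all $k$. The functor $F(-)$ is exact, so the
connecting map of \eqref{E:C} is an isomorphism
\[
  \Hom_A(\Lambda,F(\KK))\to H^1(A,F(\cC_0)).
\]
As $F_\delta$ has no linear term, its restriction to $\Lambda[1/t]$
lies in $F(\cC)$, and it lifts $\DR(\delta)$. By \eqref{E:qp}, the
connecting map takes $\DR(\delta)$ to the class of
$a\mapsto\delta(a)\circ\Exp_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:an}(b)]
In this proof, let $(P,Q,i,j)$ be defined by \eqref{E:sht} with $M'$ in
place of $M$. The modules $P$ and $Q$ are free of finite rank over
$\KK[t]$, and $\coker i$ is killed by a power of $t-\theta$. Since
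$\widehat{M'}=\widehat M$, the slopes of $u$ are the differences of a
weight of $E$ and a weight of $F$. By Lemmas~\ref{L:Ext}(a)
and~\ref{L:DR}, we may identify $\DR$ with
\[
  Q/\partial P\to Q_\theta/\partial P_\theta.
\]

We first prove surjectivity. Choose a finite-dimensional complement $W$
to $i(P)$ in $Q$. Then $Q_\theta=W\oplus i(P_\theta)$ as Banach spaces,
for the norm $\|\cdot\|=\|\cdot\|_{|\theta|}$. Starting from
$x_0\in Q_\theta$, define successively
\[
  x_k=w_k+i(p_k),\qquad x_{k+1}:=j(p_k^{(1)}).
\]
Then $x_k=w_k+\partial p_k+x_{k+1}$, and $\|x_{k+1}\|\le c\|x_k\|^q$
for a constant $c$. If $x_0$ is small, summing over $k$ gives
$x_0\in W+\partial P_\theta$. So there is an open ball $B$ around $0$
with
\begin{equation} \label{E:ball}
  B\subseteq W+\partial P_\theta.
\end{equation}
Since $Q$ is dense in $Q_\theta$, surjectivity follows.

Suppose next that $u$ has no positive slope. Let $f\in P_\theta$ with
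$x:=\partial f\in Q$. We must show that $f\in P$. If $f$ converges on
$|t|\le\rho$ with $\rho\ge|\theta|$, then $i(f)=x+j(f^{(1)})$ converges
on $|t|\le\rho^q$. So does $f$, because $\det i$ vanishes only at
$\theta$. Thus $f$ is entire.

There is a $u$-stable lattice in $\widehat P$, and by density it has a
basis in $P\otimes_{\KK[t]}\KK(t)$. In this basis $f$ has meromorphic
coordinates, and $f=g+Uf^{(1)}$, where $g$ and $U$ have rational
entries and $\deg U\le0$. Choose $c,c'\ge1$ such that
$\|g\|_\rho\le\rho^{c'}$ and $\|U\|_\rho\le c^{q-1}$ for large $\rho$,
and put
\[
  \beta(\rho):=c\max(\rho^{c'},\|f\|_\rho).
\]
As $\|f^{(1)}\|_{\rho^q}=\|f\|_\rho^q$, we obtain
$\beta(\rho^q)\le\beta(\rho)^q$ for large $\rho$. Along the radii
$\rho^{q^k}$, the norm of $f$ is therefore bounded by a fixed power of
the radius. The same is then true in a basis of $P$, where the
coordinates of $f$ are entire. So these coordinates are polynomials,
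and $\DR$ is injective.

Finally, suppose that $u$ has a positive slope. Identify $Q$ with
$i^{-1}Q\subseteq\widehat P$, so that $\partial=1-u$. Write
$\widehat P=V_-\oplus V_+$, where $V_+\ne0$ is the part of positive
slopes. Choose lattices with $u\cL_-\subseteq\cL_-$ and
$u\cL_+\supsetneq\cL_+$, and put
\[
  \cL:=\cL_-\oplus\cL_+,\quad \cL':=\cL_-\oplus u\cL_+,\quad
  P_1:=P\cap\cL,\quad Q_1:=Q\cap\cL'.
\]
After multiplying the lattices by a large power of $t$, we may assume
that $P+\cL=\widehat P$ and $W\subseteq Q_1$. Then
$\partial P_1\subseteq Q_1$, and
\[
  \dim Q_1-\dim P_1=\dim Q/P+\dim\cL'/\cL>\dim W.
\]
Thus $W+\partial P_1$, being the image of a polynomial map from a space
of smaller dimension, lies in a proper Zariski closed subset of $Q_1$.

The map $1-u\colon\widehat P/\cL\to\widehat P/\cL'$ has countable
kernel. Indeed, on $V_+/\cL_+$ it is injective, because
$1-u=-u(1-u^{-1})$ and $1-u^{-1}$ is bijective on both $V_+$ and
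$\cL_+$. The space $V_-/\cL_-$ is a countable union of
finite-dimensional $u$-stable subspaces, in each of which $u$ has
finitely many fixed points. It follows that $Q_1\cap(W+\partial P)$ is
a countable union of cosets of $W+\partial P_1$. By Baire's theorem it
does not contain $Q_1\cap B$. If $\DR$ were injective, however,
\eqref{E:ball} would give $Q\cap B\subseteq W+\partial P$. So $\DR$ is
not injective.
\end{proof}

\begin{remark}
For Drinfeld modules of ranks $r$ and $s$, the de Rham map is thus an
isomorphism exactly when $r\ge s$. In particular, the hypothesis on
$\DR$ in \cite[Prop.~5.8]{PR} always holds. For $A=\FF_q[t]$ and $r>s$,
the group $\Ext^1_0(E,F)$ is therefore isomorphic to the quotient of
$\KK^{r-1}$ by a discrete submodule of rank $rs$.
\end{remark}

\end{document}
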